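\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Spectra of Quotients]{The Spectra of Quotients of Precompact Abelian Groups}
\author{Claude}
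\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $QW(G)$ and $QD(G)$ be the sets of weights and of densities of the infinite proper quotients of a precompact abelian group $G$. Peng asked for a description of these sets and showed that $QW(G)$ can be any subset of $[\omega,\cc]$. We treat arbitrarily large cardinals. Under GCH, a non-empty set of infinite regular cardinals has the form $QW(G)$ if and only if it has a largest element and skips no three consecutive infinite cardinals below it. Singular weights obey a reflection law. Taking this law into account, we characterize under GCH the sets $QW(G)$ that are closed under cofinalities, as well as all those lying below $\aleph_{\omega_2}$. The bound $\aleph_{\omega_2}$ is sharp for our criterion.

In ZFC, we realize prescribed families of gaps of the greatest possible length, determine the sets $QW(G)\subseteq[\omega,2^\cc]$ and $QD(G)\subseteq[\omega,\cc]$, and construct an infinite minimal abelian group with no infinite separable quotient. The last two results answer questions of Peng.
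\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Banach and Mazur asked whether each infinite-dimensional Banach space has a separable quotient of infinite dimension. A recent preprint \cite{OAI} shows that this statement is independent of ZFC, relative to a measurable cardinal. The analogous question for topological groups was taken up by Leiderman, Morris and Tkachenko \cite{LMT}. They proved that infinite compact groups have infinite metrizable quotients, and they found a precompact abelian group none of whose non-trivial quotients is separable. Xie and Yang \cite{XY} have since obtained such a group which is connected, Baire and reflexive.

Since quotients of a given size can be absent, one wants to know which sizes can be absent together. Peng put the question in the following form. For a precompact abelian group $G$, let $QW(G)$ be the set of weights, and $QD(G)$ the set of densities, of the infinite groups $G/N$, where $N\neq\{0\}$ is a closed subgroup.

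\begin{problem}\cite[Problem 1.5]{Peng}\label{Prob}
Describe the sets $QW(G)$ and $QD(G)$.
\end{problem}

He proved that every subset of $[\omega,\cc]$ occurs as $QW(G)$. His construction assigns independent elements of the circle to the generators of a group, and so it stops at the continuum. Related results on closed subgroups and their densities appear in \cite{HRT,PZ}.

Above the continuum the sets $QW(G)$ are no longer arbitrary. Our main theorem identifies the restrictions.

\begin{theorem}\label{Th:main}
Assume {\rm GCH}, and let $E$ be a non-empty set of infinite cardinals. If $E=QW(G)$ for a precompact abelian group $G$, then:
\begin{itemize}
\item[(a)] $E$ has a largest element;
\item[(b)] among any three consecutive infinite cardinals below $\max E$, at least one is in $E$;
\item[(c)] if $\lambda\in E$ is singular, then $E$ contains every singular $\theta<\lambda$ with $\cf\theta=\cf\lambda$;
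\item[(d)] if $\lambda\in E$ is singular and $\tau=\cf\lambda$ is uncountable, then either $\tau\in E$, or $\tau$ is a successor cardinal and $\tau^+\in E$.
\end{itemize}
Conversely, suppose that {\rm(a)--(d)} hold and that $\cf\lambda\in E$ for every $\lambda\in E$ with $\cf\lambda\geq\omega_2$. Then $E=QW(G)$ for some precompact abelian group $G$.
\end{theorem}

\begin{corollary}
Assume {\rm GCH}, and let $E$ be a non-empty set of infinite cardinals.
\begin{itemize}
\item[(i)] If all members of $E$ are regular, then $E$ has the form $QW(G)$ if and only if {\rm(a)} and {\rm(b)} hold.
\item[(ii)] If $E$ is closed under $\lambda\mapsto\cf\lambda$, then $E$ has the form $QW(G)$ if and only if {\rm(a)--(c)} hold.
\item[(iii)] If $E\subseteq[\omega,\aleph_{\omega_2})$, then $E$ has the form $QW(G)$ if and only if {\rm(a)--(d)} hold.
\end{itemize}
\end{corollary}

The theorem leaves one configuration undecided: a member of $E$ whose cofinality is a successor cardinal $\tau\geq\omega_2$ with $\tau\notin E$ and $\tau^+\in E$. Proposition \ref{Prop:sharp} shows that this configuration carries a further obstruction, already for $\max E=\aleph_{\omega_2}$.

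The construction itself does not depend on GCH. Let $E$ be a set of infinite cardinals with a largest element. A \emph{gap} of $E$ is a maximal non-empty interval $[\theta,\nu)$ of infinite cardinals below $\max E$ which misses $E$. Thus $\nu\in E$. If $E=QW(G)$, then every gap satisfies $\nu\leq 2^{2^\theta}$. When the cardinals involved have suitable arithmetic, this is the only restriction.

\begin{theorem}\label{Th:real}
Let $E$ be a set of infinite cardinals with a largest element, and suppose that $\nu\leq2^{2^\theta}$ for every gap $[\theta,\nu)$ of $E$. Let $\Theta$ be the set of uncountable left ends of gaps. Assume one of the following:
\begin{itemize}
\item[(I)] $\lambda^\theta=\lambda$ whenever $\theta\in\Theta$ and $\theta<\lambda\in E$;
\item[(II)] {\rm GCH} holds, and $\cf\lambda\neq\cf\theta$ whenever $\theta\in\Theta$ and $\theta<\lambda\in E$.
\end{itemize}
Then $E=QW(G)$ for some precompact abelian group $G$.
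\end{theorem}

For example, $[\omega,\kappa)\cup\{2^{2^\kappa}\}$ has the form $QW(G)$ for every infinite $\kappa$, in ZFC. By duality, the weights of quotients of $G$ are the cardinalities of closed subgroups of its character group. Problem \ref{Prob} is therefore a group version of the problem of omitting cardinals in topological spaces, see \cite{Ju,JN}. The closest earlier result on that side is due to Shelah \cite{Sh}. For every infinite $\kappa$ he constructed a zero-dimensional space with $2^{2^\kappa}$ points whose closed subspaces have either fewer than $\kappa$ or exactly $2^{2^\kappa}$ points. This is the counterpart for spaces of the example just given, which has a single gap.

For small cardinals no arithmetic hypothesis is needed. Part (ii) of the next theorem solves \cite[Problem 4.6]{Peng}.

\begin{theorem}\label{Th:small}
The following hold in {\rm ZFC}, where $G$ ranges over precompact abelian groups.
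\begin{itemize}
\item[(i)] A set $E\subseteq[\omega,2^\cc]$ has the form $QW(G)$ if and only if $E\subseteq[\omega,\cc]$ or $E$ has a largest element.
\item[(ii)] A set $E\subseteq[\omega,\cc]$ has the form $QD(G)$ if and only if $E$ is empty or has a largest element.
\end{itemize}
\end{theorem}

In the last section we also answer the separable quotient question for minimal abelian groups \cite[Question 4.7]{Peng} in the negative.

The idea behind Theorem \ref{Th:real} is as follows. To create a gap $[\theta,\nu)$, we force every subgroup of size $\theta$ to have $\nu$ points in its closure. We do so by admitting only those characters $h$ which satisfy equations
$$h(b)=u\bigl((h(p(\xi)))_{\xi<\theta}\bigr),$$
where $p$ is a $\theta$-sequence, $u$ is one of $\nu$ linear operations, and $b$ is a generator reserved for the pair $(p,u)$. Adjoining limits freely and then extending characters is the approach of Hru\v{s}\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS}, who use ultrafilter limits of countable sequences. Here all the gaps have to be handled together, and equations of different lengths feed into one another. The main work is to choose the operations so that these equations always have enough solutions (Theorem \ref{Th:ext}). To index $2^{2^\theta}$ operations we borrow the coding used in the classical construction of independent families \cite{EK}.

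\subsection{Notation and Terminology}

Topological groups are Hausdorff, and abelian groups are written additively. Intervals such as $[\theta,\nu)$ consist of cardinals. We write $\cc=2^\omega$ and denote the circle group by $\T$. Recall that in a Hausdorff space the closure of an infinite set of size $\kappa$ has at most $2^{2^\kappa}$ points.

The rational vector space with basis $B$ is $\Q^{(B)}$, and $\supp x\subseteq B$ is the support of a vector $x$. For $C\subseteq B$, the coordinate projection onto $\Q^{(C)}$ is $\pi_C$. It acts on sequences of vectors term by term. A family of sets of size $\kappa$ is \emph{almost disjoint} if any two distinct members share fewer than $\kappa$ points. We fix a subgroup $V$ of $\T$ isomorphic to $\Q^{(\cc)}$.

\subsection{The Duality of Comfort and Ross}

We use the following facts from \cite{CR}, see also \cite[Section 1.2]{Peng}. A point-separating group of characters of an abelian group generates a precompact topology, and it is the group of all characters continuous in that topology. In a precompact abelian group, every closed subgroup is an intersection of kernels of continuous characters. The continuous characters of a precompact abelian group $G$, with pointwise convergence, form a precompact group $G^*$, and $G^{**}\cong G$. Taking annihilators is a bijection between the closed subgroups of $G$ and those of $G^*$. Finally, $G/N$ is infinite exactly when $N^\perp$ is, and then $w(G/N)=|N^\perp|$.

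For a precompact abelian group $X$, put
$$S(X)=\{|Y|: Y\text{ is an infinite proper closed subgroup of }X\}.$$
Then $QW(G)=S(G^*)$. Hence the sets $QW(G)$ are exactly the sets $S(X)$, and we work with the latter.

\section{Restrictions on the Set $QW(G)$}\label{Sec2}

In this section $X$ is a precompact abelian group.

\begin{lemma}\label{Le:easy}
If $|X|>\cc$, then $|X|\in S(X)$, and $S(X)$ meets $[\kappa,2^{2^\kappa}]$ for every infinite $\kappa\leq|X|$.
\end{lemma}

\begin{proof}
The kernel of a non-zero continuous character has index at most $\cc$, so it has size $|X|$. For the second assertion, take the closure of a subgroup of size $\kappa$.
\end{proof}

\begin{lemma}\label{Le:guard}
For every subgroup $A$ and every subset $T$ of $X$, there is a closed subgroup $N\supseteq A$ of index at most $2^{|T|+\omega}$ such that $N\cap T\subseteq\overline A$.
\end{lemma}

\begin{proof}
For each $x\in T\setminus\overline A$ choose a continuous character which vanishes on $A$ but not at $x$. Intersect the kernels.
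\end{proof}

The next theorem is the reflection law for singular cardinals. It holds in ZFC.

\begin{theorem}\label{Th:refl}
Suppose that $|X|=\lambda$ is a singular strong limit cardinal. Let $\theta<\lambda$ be an uncountable cardinal with $\cf\theta=\cf\lambda$. Then $X$ has a closed subgroup $Y$ with
$$\theta\leq|Y|\leq\sup\{2^{2^\kappa}:\kappa<\theta\}.$$
\end{theorem}

\begin{proof}
Let $\tau=\cf\lambda$ and write $X=\bigcup_{i<\tau}T_i$ with $|T_i|<\lambda$. Choose infinite cardinals $\theta_i<\theta$, $i<\tau$, with sum $\theta$. We define sets $Z_i$ by recursion. Let $A_i$ be the subgroup generated by $\bigcup_{j<i}Z_j$, and let $N_i$ be given by Lemma \ref{Le:guard} for $A_i$ and $T_i$. We have $|A_i|<\theta$, and $\bigcap_{j\leq i}N_j$ has index less than $\lambda$. So we can pick
$$Z_i\subseteq\Bigl(\bigcap_{j\leq i}N_j\Bigr)\setminus A_i\quad\text{with}\quad|Z_i|=\theta_i.$$
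The group $A=\bigcup_{i<\tau}A_i$ has size $\theta$ and is contained in every $N_i$. Therefore $\overline A\cap T_i\subseteq\overline{A_i}$ for all $i$, and $Y=\overline A$ is the union of the $\tau$ groups $\overline{A_i}$. The estimate follows.
\end{proof}

\begin{proof}[Proof of the first half of Theorem \ref{Th:main}]
Let $E=S(X)$. If $|X|\leq\cc$, then $E\subseteq\{\omega,\omega_1\}$ and there is nothing to prove. Otherwise Lemma \ref{Le:easy} gives (a) and (b). For (c) and (d), apply Theorem \ref{Th:refl} to a closed subgroup of size $\lambda$, taking $\theta=\tau$ in (d). Under GCH the supremum in that theorem equals $\theta$ if $\theta$ is a limit cardinal, and $\theta^+$ if $\theta$ is a successor.
\end{proof}

\section{Systems of Equations for Characters}\label{Sec3}

Throughout this section $E$ and $\Theta$ satisfy the hypotheses of Theorem \ref{Th:real}, and $\mu=\max E$.

\subsection{Systems}

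The \emph{arities} are the members of $\Theta$, together with the number $1$ if $\omega\notin E$. For $\theta\in\Theta$ let $\nu_\theta$ be the right end of the gap beginning at $\theta$, and let $\nu_1=\min E$. For each arity $\theta$ fix a set $\Lambda_\theta$ of $\nu_\theta$ \emph{labels}, where $\Lambda_\theta\subseteq\cP(\cP(\theta))$ for $\theta\in\Theta$ and $\Lambda_1\subseteq\cP(\cP(\omega))$.

A \emph{level} is a cardinal $\lambda^+$ with $\lambda\in E$. Since gaps are maximal, each $\theta\in\Theta$ is either a level or a limit cardinal which is the supremum of the levels below it. For an arity $\theta$, we call a set $I\subseteq\theta$ \emph{null} in the following cases:
\begin{itemize}
\item $\theta=1$ and $I=\varnothing$;
\item $\theta$ is a level and $|I|<\theta$;
\item $\theta$ is a limit cardinal and $|I\cap\rho|<\rho$ for all sufficiently large levels $\rho<\theta$.
\end{itemize}
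The null sets form a proper ideal containing all sets of size less than $\theta$. A $\theta$-sequence of vectors is \emph{null} if it vanishes outside a null set. We write $q\equiv q'$ if $q-q'$ is null.

For each $\theta\in\Theta$ of countable cofinality, fix a strictly increasing sequence of cardinals $\lambda_n\in E$ with supremum $\theta$. Put $\rho_n=\lambda_n^+$ and $I_n=\{\xi:\lambda_n\leq\xi<\rho_n\}$. We suppress $\theta$ in this notation. The sets $I_n$ are disjoint and their union is not null. On the other hand,
\begin{equation}\label{eq:blocks}
\text{if $J_n\subseteq I_n$ and $|J_n|<\rho_n$ for all $n$, then $\textstyle\bigcup_nJ_n$ is null.}
\end{equation}
Indeed, a level $\rho<\theta$ meets only the finitely many $I_n$ with $\rho_n\leq\rho$.

Let $B$ be a set. Suppose that for each infinite $\kappa<\mu$ we are given an almost disjoint family $\cL_\kappa$ of subsets of $B$ of size $\kappa$. An indexed family of vectors in $\Q^{(B)}$ is \emph{point-finite} if each $b\in B$ lies in the supports of only finitely many terms. It is \emph{$\kappa$-covered} if finitely many members of $\cL_\kappa$ cover all but fewer than $\kappa$ points of the union of its supports. For $\theta\in\Theta$, a $\theta$-sequence $q$ is \emph{tame} if it is point-finite and
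\begin{itemize}
\item when $\cf\theta>\omega$, it is $\theta$-covered;
\item when $\cf\theta=\omega$, it vanishes outside $\bigcup_nI_n$, and $q\res I_n$ is $\rho_n$-covered for every $n$.
\end{itemize}
The tame $\theta$-sequences form a vector space. The covering conditions serve only to handle singular members of $E$ under hypothesis (II).

\begin{definition}
A \emph{system} $\cS$ on a set $B$ consists of a subset of $B$, whose members are called \emph{nodes}, and the following data for each node $b$: an arity $\theta_b$, a label $a_b\in\Lambda_{\theta_b}$, and a $\theta_b$-sequence $p_b$ in $\Q^{(B)}$, called the \emph{argument} of $b$. We require:
\begin{itemize}
\item[(S1)] distinct nodes have distinct triples $(\theta_b,a_b,p_b)$, and the distinct arguments of any one arity are linearly independent modulo null sequences;
\item[(S2)] $B$ has a well-ordering in which every node $b$ comes after the supports of all terms of $p_b$;
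\item[(S3)] for some choice of the families $\cL_\kappa$, all arguments of infinite arity are tame.
\end{itemize}
\end{definition}

For a level $\rho$, the system $\cS_{<\rho}$ has the same set $B$ but retains only the nodes of arity less than $\rho$.

A set $C\subseteq B$ is \emph{hereditary} if the terms of $p_b$ lie in $\Q^{(C)}$ for every node $b\in C$. A hereditary set $C$ is \emph{full} if it has the following property. Whenever $p_1,\dots,p_n$ are distinct arguments of one arity and $q=\sum c_kp_k$, with all $c_k\neq0$, satisfies $q\equiv\pi_Cq$, every node whose argument is among $p_1,\dots,p_n$ belongs to $C$. The empty set is full by (S1).

The restriction of $\cS$ to a hereditary set is a system. If $C$ is full, we also obtain a system $\cS/C$ on $B\setminus C$, by keeping the nodes outside $C$ and replacing each $p_b$ with $\pi_{B\setminus C}p_b$. Here (S1) follows from fullness. In both cases (S3) is witnessed by those traces of members of $\cL_\kappa$ on the smaller set which have size $\kappa$.

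\subsection{Small full sets}

Hypotheses (I) and (II) are used only in the next lemma.

\begin{lemma}\label{Le:full}
Let $\lambda\in E$, and let $\cS$ be a system on $B$ whose nodes have arity less than $\lambda^+$. Then every $T\subseteq B$ of size at most $\lambda$ is contained in a full set of size at most $\lambda$.
\end{lemma}

\begin{proof}
Every arity $\theta$ occurring in $\cS$ satisfies $\theta<\nu_\theta\leq\lambda$. Put $\tau=\cf\lambda$. Take an increasing chain $(M_i)_{i<\tau}$ of elementary submodels of a sufficiently large $H(\chi)$, with $|M_i|=\lambda$ and $M_i\in M_{i+1}$. We arrange that $T\cup(\lambda+1)\subseteq M_0$, and that $\cS$, the sequence of families $\cL_\kappa$ and the objects fixed above are elements of $M_0$. Let $M=\bigcup_iM_i$ and $C=M\cap B$. Every element of $M$ of size at most $\lambda$ is a subset of $M$. In particular, $C$ is hereditary.

Let $q=\sum c_kp_k\equiv\pi_Cq$ be as in the definition of fullness, of arity $\theta$. It suffices to find $q'\in M$ with $q'\equiv\pi_Cq$. Indeed, by (S1) the set $\{p_1,\dots,p_n\}$ is then definable from $q'$ and $\cS$. So the set of nodes with these arguments belongs to $M$. It has size at most $\nu_\theta\leq\lambda$, and hence lies in $C$.

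If $\theta=1$, then $\pi_Cq\in M$. Suppose next that $\theta\in\Theta$ and (I) holds. Then $\tau>\theta$, so all terms of $\pi_Cq$ lie in one $M_i$. The set of $\theta$-sequences in $M_i$ belongs to $M$ and has size $\lambda$. So again $\pi_Cq\in M$. From now on assume (II).

\medskip
\noindent\textbf{Claim.} Let $\kappa<\lambda$ be infinite with $\cf\kappa\neq\tau$. Let $y$ be a point-finite $\kappa$-covered family indexed by a set $I\in M$ of size $\kappa$. Then $\pi_Cy$ differs in fewer than $\kappa$ places from a family belonging to $M$.

\begin{proof}[Proof of Claim]
We use a standard fact twice: if a set of size $\kappa$ is the union of an increasing chain of length $\tau$, where $\tau\neq\cf\kappa$ is regular, then some member of the chain has size $\kappa$.

Fix $i$, and write $M_i\cap B$ as an increasing union of sets $T_j$, $j<\tau$, of size less than $\lambda$. A member of $\cL_\kappa$ which meets $M_i$ in $\kappa$ points meets some $T_j$ in $\kappa$ points. By almost disjointness it is determined by its trace on $T_j$. Since $2^{|T_j|}\leq\lambda$, there are at most $\lambda$ such members. They form a set in $M$, so they all belong to $M$. Consequently, every $L\in\cL_\kappa$ with $|L\cap C|=\kappa$ belongs to $M$ and is contained in $C$.

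Take finitely many members of $\cL_\kappa$ witnessing that $y$ is $\kappa$-covered. Let $A$ be the union of those which meet $C$ in $\kappa$ points. Then $A\in M$ and $A\subseteq C$. Fewer than $\kappa$ points of $C\setminus A$ occur in the supports of $y$. By point-finiteness, $\pi_Cy$ and $\pi_Ay$ differ in fewer than $\kappa$ places. Finally, $\pi_Ay\in M$ because the set $(\Q^{(A)})^I\in M$ has size at most $2^\kappa\leq\lambda$.
\end{proof}

If $\cf\theta>\omega$, the Claim with $\kappa=\theta$ gives $q'$. If $\cf\theta=\omega$, then $\tau>\omega$ and $\lambda^\omega=\lambda$. For each $n$ with $\rho_n\neq\tau$, the Claim gives a family $q_n\in M$ which differs from $\pi_Cq\res I_n$ in fewer than $\rho_n$ places. If $\rho_n=\tau$ for some $n$, put $q_n=0$ for this $n$; the single block $I_n$ is null. All the $q_n$ lie in one $M_i$, so $(q_n)_{n<\omega}\in M$. Let $q'$ equal $q_n$ on $I_n$ and $0$ elsewhere. Then $q'\in M$, and $q'\equiv\pi_Cq$ by \eqref{eq:blocks}.
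\end{proof}

\subsection{The operations}

For every arity $\theta$ and label $a\in\Lambda_\theta$, we are going to choose a linear map $u^\theta_a:V^\theta\to V$ which vanishes on null sequences. A \emph{solution} of a system on $B$ is then a linear map $h:\Q^{(B)}\to V$ such that
\begin{equation}\label{eq:sol}
h(b)=u^{\theta_b}_{a_b}(h\circ p_b)\quad\text{for every node }b.
\end{equation}
The solutions form a vector space. By a solution \emph{on} a hereditary set we mean a solution of the restricted system. Recursion along the ordering in (S2) extends it to a solution of the whole system. If $C$ is full, then a solution of $\cS/C$, extended by zero on $C$, is a solution of $\cS$.

We begin with arity $1$. The following lemma does not involve $E$.

\begin{lemma}\label{Le:unary}
There are linear maps $u^1_a:V\to V$, $a\subseteq\cP(\omega)$, with the following property. Let $D$ be a finite set, and let some elements $b\in D$ be given a label $a_b\subseteq\cP(\omega)$ and a vector $p_b\in\Q^{(D)}$. Suppose that for each $a$ the vectors $p_b$ with $a_b=a$ form a linearly independent family. Then there is an injective linear map $h:\Q^{(D)}\to V$ with $h(b)=u^1_{a_b}(h(p_b))$ for all these $b$.
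\end{lemma}

\begin{proof}
A \emph{pattern} consists of a finite set $F\subseteq\cP(\omega)$ and a configuration as in the statement, in which $D\in\omega$ and all labels are subsets of $F$. There are $\cc$ patterns, so we may identify $V$ with the direct sum of their spaces $\Q^{(D)}$. On the summand belonging to a pattern, let $u^1_a$ be a linear map which sends $p_b$ to $b$ whenever $b$ has label $a\cap F$. Such a map exists by independence.

Given a configuration, choose a finite $F$ on which its distinct labels have distinct traces. Replacing the labels by their traces and numbering $D$ produces a pattern. The inclusion of the corresponding summand is the required $h$.
\end{proof}

\begin{theorem}\label{Th:ext}
The operations of infinite arity can be chosen so that every system $\cS$ on a set $B$ has the following properties.
\begin{itemize}
\item[(i)] Let $\sigma$ be a level, and let $D_0\subseteq B$ be hereditary in $\cS_{<\sigma}$ with $|D_0|<\sigma$. Then every solution $h_0$ of $\cS_{<\sigma}$ on $D_0$ extends to a solution of $\cS$.
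\item[(ii)] If $C$ is full and $x\in\Q^{(B)}\setminus\Q^{(C)}$, then some solution vanishes on $C$ but not at $x$.
\end{itemize}
\end{theorem}

The point of (i) is that $h_0$ takes arbitrary values at those nodes in $D_0$ whose arity is at least $\sigma$.

\begin{proof}
First observe that (i) for $\cS/C$ implies (ii) for $\cS$. Let $\sigma$ be the least level. No infinite arity is less than $\sigma$. By (S2), the support of $\pi_{B\setminus C}x$ lies in a finite set $D_0$ hereditary in $(\cS/C)_{<\sigma}$. Lemma \ref{Le:unary} gives an injective solution on $D_0$. Extend it by (i), and then by zero on $C$.

For (i), we extend $h_0$ one level at a time. At each level we make the sequences $h\circ p_b$ independent of those arising from all other instances of (i). This lets us define the operations afterwards so that they return the desired values.

\medskip
\noindent\textbf{Tasks.}
Let $(\cS,\sigma,D_0,h_0)$ be as in (i). For a level $\rho\geq\sigma$, let $D_\rho$ be the least set which contains $D_0$ and contains, together with each node $b$, the supports of $p_b(\xi)$ for all $\xi<\min(\rho,\theta_b)$. These sets increase with $\rho$, and $|D_\rho|\leq\rho$. For a limit cardinal $\theta\in\Theta$ above $\sigma$, let $D_\theta$ be the union of the $D_\rho$ with $\sigma\leq\rho<\theta$. For a level $\rho\geq\sigma$, let $D_{<\rho}$ be the union of $D_0$ and the sets $D_{\rho'}$ over the levels $\sigma\leq\rho'<\rho$.

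Levels are successor cardinals, so $|D_{<\rho}|<\rho$. Both $D_\rho$ and $D_{<\rho}$ are hereditary in $\cS_{<\rho}$. For the latter, recall that every infinite arity is a level or a supremum of levels. Renaming the elements of $B$ level by level, we may assume that $D_\rho\subseteq\rho$ for all levels $\rho\geq\sigma$.

Let $\theta\in\Theta$ with $\theta\geq\sigma$. There are at most $\theta$ nodes of arity $\theta$ in $D_\theta$. Choose subsets $s_i$ of $\theta$, $i<\theta$, such that any two distinct labels of these nodes are distinguished by the membership of some $s_i$. Give each of these nodes $b$ the \emph{tag}
$$t_b=\bigl(\{(i,\xi):\xi\in s_i\},\ \{i:s_i\in a_b\}\bigr).$$
Write $t_b\res\rho$ for the pair of traces on $\rho\times\rho$ and on $\rho$. A label $a\in\Lambda_\theta$ \emph{fits} $t_b$ if $\{i:s_i\in a\}=\{i:s_i\in a_b\}$. This relation depends only on $a$ and the tag.

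A \emph{task} is a quadruple $(\cS,\sigma,D_0,h_0)$, renamed and tagged in this way. We say that it \emph{starts} at $\sigma$. For a level $\rho\geq\sigma$, its \emph{$\rho$-record} consists of:
\begin{itemize}
\item $\sigma$, $D_0$, $h_0$ and $D_\rho$;
\item the set of nodes in $D_\rho$, with the preorder given by $\theta_b\leq\theta_{b'}$;
\item for each node $b\in D_\rho$, the sequence $p_b\res\rho$, and $t_b\res\rho$ if $b$ has a tag;
\item the set of nodes $b\in D_\rho$ with $\theta_b<\rho$, together with their arities and labels.
\end{itemize}
The $\rho$-record determines the records of the task at lower levels. It also determines the restriction of $\cS_{<\rho}$ to $D_\rho$. The arities below $\rho$ have fewer than $\rho$ labels altogether, so there are at most $2^\rho$ different $\rho$-records. The set of $\rho$-records depends only on the operations of arity less than $\rho$.

For a $\rho$-record $r$, let $Q(r)$ be the span of the sequences $p_b\res\rho$, where $b\in D_\rho$ is a node with $\theta_b\geq\rho$. This space has size at most $\rho$, and its members are point-finite.

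\medskip
\noindent\textbf{The recursion.}
We run through the levels and the members of $\Theta$ in increasing order. At a level $\rho$ we assign to each $\rho$-record $r$ a linear map $h_r:\Q^{(D_\rho)}\to V$ such that:
\begin{itemize}
\item[(A)] $h_r$ extends $h_0$ and the maps assigned to the lower records determined by $r$;
\item[(B)] $h_r$ is a solution of $\cS_{<\rho}$ on $D_\rho$;
\item[(C)] if $r_1,\dots,r_n$ are distinct $\rho$-records, $q_k\in Q(r_k)$, and $\sum_kh_{r_k}\circ q_k$ has fewer than $\rho$ non-zero terms, then so does every $q_k$.
\end{itemize}
For a given task, write $h$ for the union of $h_0$ and the maps assigned to its records so far. At $\theta\in\Theta$, once all levels $\rho\leq\theta$ have been treated, we choose the operations of arity $\theta$ so that:
\begin{itemize}
\item[(D)] in every task starting at some $\sigma\leq\theta$, equation \eqref{eq:sol} holds at all nodes of arity $\theta$ in $D_\theta$.
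\end{itemize}
In the three claims below, all earlier steps are assumed to be complete.

\medskip
\noindent\textbf{Claim 1.} The operations of arity $\theta\in\Theta$ can be chosen to satisfy (D).

\begin{proof}[Proof of Claim 1]
Consider the tasks which start at some $\sigma\leq\theta$ and have a node of arity $\theta$ in $D_\theta$. Call two of them equivalent if they have the same records at all levels $\rho\leq\theta$. Equivalent tasks have the same $D_\theta$ and the same map $h$ on it. They also have the same nodes of arity $\theta$ in $D_\theta$. Indeed, the records show which nodes have arity at least $\theta$, and the nodes of arity $\theta$ are the least of these in the preorder. The arguments and tags of these nodes agree as well.

Choose one task from each class. For each chosen task, take the sequences $h\circ p$, where $p$ runs over the distinct arguments of nodes of arity $\theta$ in $D_\theta$. We show that all these sequences together are linearly independent modulo null sequences.

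Suppose that $\sum_kh_k\circ q_k$ is null. Here the maps $h_k$ come from finitely many inequivalent tasks, and $q_k$ is a linear combination of such arguments in the $k$-th task. If $\theta$ is a level, the $\theta$-records of these tasks are distinct, and every $q_k$ is null by (C). Suppose that $\theta$ is a limit cardinal. For all sufficiently large levels $\rho<\theta$, the $\rho$-records are defined and distinct, each $q_k\res\rho$ lies in the corresponding space $Q(r_k)$, and the sum has fewer than $\rho$ non-zero terms below $\rho$. By (C), each $q_k\res\rho$ has fewer than $\rho$ non-zero terms. So every $q_k$ is null in this case too. By (S1), all the coefficients vanish.

Now fix $a\in\Lambda_\theta$. In each chosen task, prescribe
$$u^\theta_a(h\circ p_b)=h(b)$$
for every node $b\in D_\theta$ of arity $\theta$ such that $a$ fits $t_b$. If $a$ fits the tags of two such nodes in one task, these nodes have the same label. By (S1) their arguments are then distinct. Thus we have prescribed values on a family independent modulo null sequences, and they extend to a linear map vanishing on null sequences. Since $a_b$ fits $t_b$ in every task, (D) holds for every member of each class.
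\end{proof}

\noindent\textbf{Claim 2.} Let $\rho$ be a level. In every task starting at some $\sigma\leq\rho$, the map $h$ is a solution of $\cS_{<\rho}$ on $D_{<\rho}$. Moreover, (i) and (ii) hold for all systems whose nodes have arity less than $\rho$.

\begin{proof}[Proof of Claim 2]
The first assertion is clear if $\sigma=\rho$. Otherwise, let $b\in D_{<\rho}$ be a node of arity $\theta<\rho$. Choose a level $\rho'$ with $\sigma\leq\rho'<\rho$ and $b\in D_{\rho'}$. If $\theta<\rho'$, the equation at $b$ holds by (B). If $\theta\geq\rho'$, then $b\in D_\theta$ and it holds by (D).

Now let $\cS=\cS_{<\rho}$. If $\sigma\geq\rho$ in (i), then $h_0$ is already a solution of $\cS$ on a hereditary set. If $\sigma<\rho$, the same is true of its extension $h$ on $D_{<\rho}$. In either case it extends to all of $B$. This proves (i) for these systems. The class is closed under $\cS\mapsto\cS/C$, so (ii) follows.
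\end{proof}

\noindent\textbf{Claim 3.} At a level $\rho$, the maps $h_r$ can be chosen to satisfy (A)--(C).

\begin{proof}[Proof of Claim 3]
Call a sequence \emph{small} if it has fewer than $\rho$ non-zero terms. Well-order the $\rho$-records in type at most $2^\rho$, and suppose that all records before $r$ have been treated. Let $W\subseteq V^\rho$ be the span of the sequences $h_{r'}\circ q'$, where $r'$ precedes $r$ and $q'\in Q(r')$. Then $|W|<2^\rho$. We shall find $h_r$ satisfying (A), (B) and
\begin{equation}\label{eq:fresh}
h_r\circ q-w\ \text{ is not small whenever $w\in W$ and $q\in Q(r)$ is not small.}
\end{equation}
This gives (C): in a counterexample to (C), the last record $r_k$ for which $q_k$ is not small would violate \eqref{eq:fresh}.

Let $\cT$ be the restriction of $\cS_{<\rho}$ to $D_\rho$. By Claim 2, $h$ is a solution of $\cT$ on $D_{<\rho}$. If all members of $Q(r)$ are small, any extension of $h$ to a solution of $\cT$ will do. Otherwise, list the members which are not small as $(q_i)_{i<\rho}$, repeating each of them $\rho$ times.

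By recursion on $i<\rho$ we choose full sets $C_i$ of $\cT$ with $|C_i|<\rho$, and terms $x_i=q_i(\xi_i)$ outside $\Q^{(C_i)}$, such that
$$C_i\supseteq D_{<\rho}\cup\bigcup_{j<i}(C_j\cup\supp x_j).$$
The set $C_i$ exists by Lemma \ref{Le:full}. The term $x_i$ exists because $q_i$ is point-finite and has $\rho$ non-zero terms. By Claim 2, there is a solution $g_i$ of $\cT$ which vanishes on $C_i$ but not at $x_i$. Choose a linear map $\varphi_i:V\to\Q$ with $\varphi_i(g_i(x_i))=1$.

For any rationals $c_i$, $i<\rho$, there is a solution $f$ of $\cT$ which extends $h$ and satisfies $\varphi_i(f(x_i))=c_i$ for all $i$. To see this, define $f$ on $C_{i+1}$ at step $i$. Before this step, $f$ is a solution on a hereditary subset of $C_i$. Extend it to a solution $f'$ on $C_{i+1}$, and replace $f'$ by
$$f'+\bigl(c_i-\varphi_i(f'(x_i))\bigr)g_i.$$
This changes no value on $C_i$. After all the steps, extend $f$ to $D_\rho$.

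It remains to choose the $c_i$. For $q\in Q(r)$ not small, put $K_q=\{i:q_i=q\}$. These sets partition $\rho$. The indices $\xi_i$, $i\in K_q$, are distinct, so the linear map
$$\Phi_q:V^\rho\to\Q^{K_q},\qquad v\mapsto\bigl(\varphi_i(v(\xi_i))\bigr)_{i\in K_q}$$
sends small sequences to small ones. Modulo small sequences, $\Q^{K_q}$ has $2^\rho$ elements, as one sees by splitting $K_q$ into $\rho$ sets of size $\rho$. Hence we can choose $(c_i)_{i\in K_q}$ so that its difference from no member of $\Phi_q(W)$ is small. The corresponding solution $h_r=f$ satisfies \eqref{eq:fresh}.
\end{proof}

Claims 1 and 3 carry the recursion through. All arities are less than the level $\mu^+$, so Claim 2 at this level proves the theorem.
\end{proof}

\section{Groups with a Prescribed Set $QW(G)$}\label{Sec4}

\subsection{Prescribing the gaps}

\begin{proof}[Proof of Theorem \ref{Th:real}]
Keep the notation of Section \ref{Sec3}, and take the operations from Theorem \ref{Th:ext}. Let $B$ be the cardinal $(2^\mu)^+$. For each infinite $\kappa<\mu$, let $\cL_\kappa$ be a maximal almost disjoint family of subsets of $B$ of size $\kappa$. For $\theta\in\Theta$, let $\Pi_\theta$ be a set of tame sequences which represents a basis of the tame $\theta$-sequences modulo the null ones. If $1$ is an arity, let $\Pi_1=B$.

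There are at most $|B|$ triples $(\theta,a,p)$ with $a\in\Lambda_\theta$ and $p\in\Pi_\theta$. For each such $p$, the union of the supports of its terms is bounded in $B$. So we can assign distinct ordinals $b(\theta,a,p)\in B$ to these triples, each above the supports of the terms of $p$. Taking these ordinals as nodes gives a system $\cS$.

The solutions of $\cS$ form a group of characters of $X_0=\Q^{(B)}$. They separate points, by Theorem \ref{Th:ext}(ii) with $C=\varnothing$. Give $X_0$ the precompact topology they generate. Every closed subgroup is an intersection of kernels of solutions, and hence is a linear subspace.

\medskip
\noindent\textbf{Claim 1.} The size of a closed subgroup of $X_0$ does not lie in a gap of $E$.

\begin{proof}[Proof of Claim 1]
Let $\theta$ be an arity, and let $Y$ be a closed subspace of dimension at least $\theta$. It suffices to show that $|Y|\geq\nu_\theta$. The case $\theta=1$ takes care of a gap beginning at $\omega$.

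We first find a non-null $\theta$-sequence $q$ in $Y$, tame if $\theta$ is infinite. For $\theta=1$, take any non-zero vector. Let $\theta\in\Theta$. No projection onto fewer than $\theta$ coordinates is injective on $Y$. So we can choose recursively non-zero vectors $y_\xi\in Y$, $\xi<\theta$, with pairwise disjoint supports.

If $\kappa\leq\theta$ has uncountable cofinality, then any $\kappa$ of these vectors include a $\kappa$-covered subfamily of size $\kappa$. Indeed, we may assume that their supports have a common size $m$, and we enumerate each support. Using the maximality of $\cL_\kappa$, thin out the family $m$ times so that, for each $k$, the $k$-th points of the supports lie in a single member of $\cL_\kappa$. If $\cf\theta>\omega$, apply this with $\kappa=\theta$ and enumerate the subfamily as $q$. If $\cf\theta=\omega$, apply it to $(y_\xi)_{\xi\in I_n}$ with $\kappa=\rho_n$, enumerate the subfamily as $q\res I_n$, and put $q=0$ elsewhere.

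Now $q\equiv\sum_{k=1}^nc_kp_k$ with $n\geq1$, distinct $p_k\in\Pi_\theta$ and non-zero $c_k$. For $a\in\Lambda_\theta$ put
$$z_a=\sum_{k=1}^nc_k\,b(\theta,a,p_k).$$
These are $\nu_\theta$ distinct vectors. Every solution $h$ satisfies $h(z_a)=u^\theta_a(h\circ q)$. So every solution vanishing on $Y$ vanishes at $z_a$, and $z_a\in Y$.
\end{proof}

\noindent\textbf{Claim 2.} Let $\lambda\in E$. Every subset of $X_0$ of size $\lambda$ is contained in a closed subgroup of size $\lambda$.

\begin{proof}[Proof of Claim 2]
By Lemma \ref{Le:full}, the subset lies in $\Q^{(C)}$ for some set $C$ of size $\lambda$ which is full in $\cS_{<\lambda^+}$. Let $x\notin\Q^{(C)}$. Theorem \ref{Th:ext}(ii) gives a solution $f$ of $\cS_{<\lambda^+}$ which vanishes on $C$ but not at $x$. Choose $D_0\supseteq C\cup\supp x$ of size $\lambda$, hereditary in $\cS_{<\lambda^+}$. By Theorem \ref{Th:ext}(i), some solution of $\cS$ agrees with $f$ on $D_0$. Hence $\Q^{(C)}$ is closed.
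\end{proof}

For each $\lambda\in E$ choose a closed subgroup $Y_\lambda$ of size $\lambda$, and take a point $x\in X_0$ outside their union. By Claim 2, some closed subgroup $X$ of size $\mu$ contains $x$ and all the $Y_\lambda$. Then $E\subseteq S(X)$, and Claim 1 gives the reverse inclusion. The group $G=X^*$ is as required.
\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{Th:main}]
By (b), every gap $[\theta,\nu)$ satisfies $\nu\leq\theta^{++}=2^{2^\theta}$. If (II) holds, Theorem \ref{Th:real} applies.

Suppose instead that $\cf\lambda=\cf\theta$ for some $\theta\in\Theta$ and $\theta<\lambda\in E$. Then $\lambda$ is singular. By (c), $\theta$ is regular, so $\cf\lambda=\theta\notin E$. The additional hypothesis forces $\theta=\omega_1$. Since a gap begins at $\omega_1$, we have $\omega\in E$. Also $\omega_2\in E$ by (d).

Put $E'=E\setminus\{\omega\}$. Its first gap is $[\omega,\omega_2)$, and the uncountable left ends of its gaps form the set $\Theta\setminus\{\omega_1\}$. So $E'$ satisfies the hypotheses of Theorem \ref{Th:real}, and $E'=S(X)$ for some $X$. Let $Z$ be a countably infinite precompact abelian group. An uncountable closed subgroup of $X\times Z$ meets $X$ in a closed subgroup of the same size. Both factors are proper closed subgroups, and $|X|\in E'$ by Lemma \ref{Le:easy}. Therefore $S(X\times Z)=E'\cup\{\omega\}=E$.
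\end{proof}

\subsection{Subsets of $[\omega,2^\cc]$}

In this range operations of arity $1$ are enough.

\begin{proof}[Proof of Theorem \ref{Th:small}(i)]
Necessity follows from Lemma \ref{Le:easy}. Every subset of $[\omega,\cc]$ is realized in \cite[Section 3]{Peng}. So let $\cc<\mu=\max E\leq2^\cc$.

Take disjoint sets $B_\kappa$ of size $\kappa$, for $\kappa\in E$, and one more set $B_*$ of size $\mu$. Let $X$ be the rational vector space on their union, and let $X_\kappa=\Q^{(B_\kappa)}$. Split each of these sets into layers of full size, numbered by $\omega$. To each non-zero $x\in X_\kappa$ assign $\kappa$ elements of $B_\kappa$. To each $x\in X\setminus\bigcup_\kappa X_\kappa$ assign $\mu$ elements of $B_*$. We use each element at most once, and we take the elements assigned to $x$ from a layer numbered higher than all layers meeting $\supp x$. If $b$ is assigned to $x$, put $p_b=x$. Give all these $b$ distinct labels $a_b\subseteq\cP(\omega)$.

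Let $H$ be the group of linear maps $h:X\to V$ with $h(b)=u^1_{a_b}(h(p_b))$ for all such $b$. Let $Z$ be $\{0\}$ or one of the $X_\kappa$, and let $y\notin Z$. If $b\in Z$ then $p_b\in Z$, and if $b\notin Z$ then $p_b\notin Z$. So, after deleting the basis of $Z$, all remaining arguments are non-zero. Apply Lemma \ref{Le:unary} to a finite set which contains the rest of $\supp y$ and is closed under taking supports of these arguments. Extend the resulting map layer by layer, and by zero on $Z$. We obtain $h\in H$ which vanishes on $Z$ but not at $y$. Thus $H$ generates a Hausdorff precompact topology in which each $X_\kappa$ is closed.

A closed subgroup containing $p_b$ contains $b$. Hence a non-zero closed subgroup of $X_\kappa$ has size $\kappa$. A closed subgroup contained in no $X_\kappa$ has an element outside $\bigcup_\kappa X_\kappa$, because the sum of the $X_\kappa$ is direct. So it has size $\mu$. Therefore $S(X)=E$.
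\end{proof}

\section{The Set $QD(G)$ Below the Continuum}\label{Sec5}

The next lemma extends the device of characters with independent images used in \cite{Peng}. We write $F(A)$ for the free abelian group on $A$.

\begin{lemma}\label{Le:lattice}
Let $\cN$ be a family of non-empty sets with union $A$, where $|A|,|\cN|\leq\cc$. Then $F(A)$ has a precompact topology whose closed subgroups are exactly the groups $F(A\setminus U)$, where $U$ is a union of members of $\cN$. For $U\neq\varnothing$, the quotient by $F(A\setminus U)$ has density $\omega+\delta(U)$. Here $\delta(U)$ is the least size of a set meeting every member of $\cN$ contained in $U$.
\end{lemma}

\begin{proof}
Choose linearly independent elements $t(a,N)\in V$ for the pairs $a\in N\in\cN$. Define a character $\chi_N$ by $\chi_N(a)=t(a,N)$ for $a\in N$, and $\chi_N(a)=0$ otherwise. Let $N_1,\dots,N_n$ be distinct and $m_1,\dots,m_n$ non-zero integers. By independence,
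\begin{equation}\label{eq:ker}
\ker\sum_km_k\chi_{N_k}=F\Bigl(A\setminus\bigcup_kN_k\Bigr).
\end{equation}
So the characters $\chi_N$ generate a Hausdorff precompact topology with the stated closed subgroups.

A set $Z\subseteq F(A)$ generates a dense subgroup modulo $F(A\setminus U)$ exactly when no non-zero continuous character vanishes on both $Z$ and $F(A\setminus U)$. By \eqref{eq:ker}, this means that $\bigcup_{z\in Z}\supp z$ meets every member of $\cN$ contained in $U$. The quotient is infinite, so the formula for its density follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:small}(ii)]
Necessity is due to Peng \cite[Section 4]{Peng}. If $G$ is separable, then $QD(G)\subseteq\{\omega\}$. Otherwise the quotient by the closure of a non-zero cyclic subgroup has density $d(G)$, the largest possible value. The empty set is realized by Lemma \ref{Le:lattice} with $\cN=\{A\}$.

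Let $\mu=\max E\leq\cc$, and put $A=E\times[\mu]^{<\omega}$. For $\kappa\in E$ and finite $s\subseteq\mu$, let
$$N(\kappa,s)=\{(\kappa,t)\in A:s\subseteq t\}.$$
The family $\cN$ consists of two kinds of sets:
\begin{itemize}
\item $N(\kappa,s)$, where $\kappa\in E$ and $s\subseteq\kappa$ is finite;
\item $N(\kappa,s)\cup N(\kappa',s)$, where $\kappa\neq\kappa'$ are in $E$ and $s\subseteq\mu$ is finite.
\end{itemize}
Let $U\neq\varnothing$ be a union of members of $\cN$.

Suppose that $U$ lies in one column $\{\kappa\}\times[\mu]^{<\omega}$. Then every member contained in $U$ is of the first kind and meets $\{\kappa\}\times[\kappa]^{<\omega}$. So $\delta(U)\leq\kappa$. Fix such a member $N(\kappa,s)$. Given $T\subseteq A$ with $|T|<\kappa$, choose $\alpha<\kappa$ which occurs in no second coordinate of a point of $T$. Then $T$ misses $N(\kappa,s\cup\{\alpha\})\subseteq U$. Hence $\delta(U)=\kappa$.

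If $U$ meets two columns, it contains sets $N(\kappa,s)$ and $N(\kappa',s')$ with $\kappa\neq\kappa'$. It then contains $N(\kappa,t)\cup N(\kappa',t)\in\cN$ for all finite $t\supseteq s\cup s'$. The same argument, now with $\alpha<\mu$, gives $\delta(U)\geq\mu$. Equality holds because $|A|=\mu$.

Thus the density of every non-trivial quotient of $G=F(A)$ is in $E$. Each $\kappa\in E$ is the density of the proper quotient given by $U=N(\kappa,\{0\})$.
\end{proof}

\begin{remark}
Lemma \ref{Le:lattice} also shows that every complete lattice $L$ of size at most $\cc$ is the lattice of closed subgroups of a precompact abelian group. Take $A=L\setminus\{0\}$, and let $\cN$ consist of the sets $\{a:a\not\leq m\}$ for $m\neq1$.
\end{remark}

\section{Comments and Problems}\label{Sec6}

We first show that the additional hypothesis in Theorem \ref{Th:main} cannot simply be dropped.

\begin{proposition}\label{Prop:sharp}
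Assume {\rm GCH}. Let $E$ be obtained from $[\omega,\aleph_{\omega_2}]$ by removing $\omega_2$, and removing $\aleph_{\delta+1}$ and $\aleph_{\delta+2}$ for all limit ordinals $0<\delta<\omega_2$. Then $E$ satisfies {\rm(a)--(d)}, but it is not of the form $QW(G)$.
\end{proposition}

\begin{proof}
Conditions (a)--(d) are immediate. Suppose that $E=S(X)$, so that $|X|=\aleph_{\omega_2}$. Take a continuous increasing chain of subgroups $X_i$, $i\leq\omega_2$, with $|X_i|=\aleph_i$ and $X_{\omega_2}=X$. For a limit ordinal $0<\delta\leq\omega_2$, the size of $\overline{X_\delta}$ lies in $E\cap[\aleph_\delta,\aleph_{\delta+2}]$, so it is $\aleph_\delta$. Write $\overline{X_\delta}=\bigcup_{i<\delta}T_{\delta,i}$ with $|T_{\delta,i}|\leq\aleph_i$. For $i<\omega_2$ put $T_i=\bigcup_{\delta>i}T_{\delta,i}$. Then $|T_i|\leq\aleph_{i+2}$.

We choose points $x_i$, $i<\omega_2$, by recursion. Let $A_i$ be generated by $\{x_j:j<i\}$, and let $N_i$ be given by Lemma \ref{Le:guard} for $A_i$ and $T_i$. The group $\bigcap_{j\leq i}N_j$ has index at most $\aleph_{i+3}$. So it contains a point $x_i\in X_{i+4}\setminus A_i$.

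For a limit ordinal $0<\delta\leq\omega_2$, we have $A_\delta\subseteq X_\delta$. Each point of $\overline{A_\delta}$ therefore lies in $T_i\cap N_i$ for some $i<\delta$. Hence $\overline{A_\delta}=\bigcup_{i<\delta}\overline{A_i}$. At successor steps, $\overline{A_{i+1}}/\overline{A_i}$ is separable and has at most $2^\cc=\omega_2$ elements. By induction, $|\overline{A_i}|\leq\omega_2$ for all $i\leq\omega_2$. Thus $\overline{A_{\omega_2}}$ has size exactly $\omega_2\notin E$, a contradiction.
\end{proof}

Recall that a topological group is \emph{minimal} if it has no strictly coarser Hausdorff group topology. Peng found an infinite minimal abelian group without infinite metrizable quotients. He left open whether an infinite separable quotient must exist \cite[Question 4.7]{Peng}. Our counterexample has exponent $4$, as does his example.

\begin{theorem}
There is an infinite minimal abelian group all of whose separable quotients are finite.
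\end{theorem}

\begin{proof}
By \cite{HMRS}, there is in ZFC an infinite countably compact group $X$ of exponent $2$ without non-trivial convergent sequences. It is precompact, and $D=X^*$ is a dense subgroup of some power $\Z(2)^I$.

Suppose that a quotient $D/M$ is infinite and separable. Then $M^\perp$ is an infinite countably compact group whose points are separated by countably many continuous characters. A continuous injection of a countably compact space into a metrizable space is an embedding with compact image. So $M^\perp$ contains a non-trivial convergent sequence, which is impossible. Hence all separable quotients of $D$ are finite.

Let $K=\Z(4)^I$, let $\pi:K\to\Z(2)^I$ be reduction modulo $2$, and put $G=\pi^{-1}(D)$. A dense subgroup of a compact abelian group is minimal if and only if it meets every non-zero closed subgroup non-trivially \cite{DPS}. The group $G$ is dense in $K$ and contains all elements of order $2$. So it is minimal.

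Let $N$ be a closed subgroup of $G$ with $G/N$ separable. The quotient of $D$ by the closure of $\pi(N)$ in $D$ is a continuous image of $G/N$, so it is finite. It follows that $\pi(\overline N)$ has finite index in $\Z(2)^I$, where $\overline N$ is the closure in $K$. For $L=K/\overline N$, this says that $L/2L$ is finite. Since $4L=0$, doubling maps $L/2L$ onto $2L$. Therefore $L$ is finite, and so is its subgroup $G/N$.
\end{proof}

Two parts of Problem \ref{Prob} remain open under GCH.

\begin{problem}
Assume {\rm GCH}. Let $E$ satisfy {\rm(a)--(d)}, and suppose that $\omega_2\leq\cf\lambda\notin E$ for some $\lambda\in E$. When is $E$ of the form $QW(G)$? Does {\rm GCH} decide this?
\end{problem}

\begin{problem}
Assume {\rm GCH}. Which sets of regular cardinals are of the form $QD(G)$?
\end{problem}

\end{document}
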